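\documentclass[12pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsfonts}
\usepackage{ytableau}
\usepackage{hyperref}

\title[A single bumping rule]{A Single Bumping Rule for the Row Analogue of Hecke Column Insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\SVT}{\mathsf{SVT}}
\newcommand{\CP}{\mathsf{CP}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
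\newcommand{\A}{\mathbb{A}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\shape}{\mathrm{shape}}
\newcommand{\Hequiv}{\equiv_H}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bi}{\mathbf{i}}

\begin{document}

\begin{abstract}
We give a short proof that the Huang--Shimozono--Yu row insertion is bijective, respects Hecke equivalence, has the Pieri property, and extends Edelman--Greene row insertion. The six cases of the algorithm turn out to be one rule: move the bumped value to its predecessor in a certain set, if it belongs to that set. This factors the insertion into three elementary bijections, and it yields both directions of the Pieri property from one equivalence of inequalities.
\end{abstract}

\maketitle

\section{Introduction}

Edelman--Greene (EG) insertion \cite{EG} turns reduced words into pairs of tableaux, and so proves that Stanley symmetric functions are Schur positive. Hecke column insertion \cite{BKSTY} extends its column version to arbitrary words and gives the corresponding expansion in $K$-theory. The row version is harder to extend, since transposing Hecke column insertion produces the wrong kind of recording tableau. Huang, Shimozono and Yu \cite{HSY} solved this problem with an insertion $\Phi$, defined by six cases, and a reverse insertion $\Psi$, defined by four.

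We reprove their theorem, for the same two algorithms, by merging the cases of $\Phi$ into one rule. The proof is self-contained.

\subsection{Words, tableaux and functions}
Hecke equivalence $\Hequiv$ is the congruence on words in $\Z_{>0}$ generated by
\[
xx\Hequiv x,\qquad x(x+1)x\Hequiv (x+1)x(x+1),\qquad xy\Hequiv yx\quad(|x-y|\ge2).
\]
A word is \emph{reduced} if it is shortest in its class. The classes are indexed by permutations: the \emph{Hecke words} for $w$ form the class containing the reduced words of $w$. Let $\CP_w$ be the set of \emph{compatible pairs} $(\ba,\bi)=(a_1\cdots a_n,i_1\cdots i_n)$, in which $\ba$ is a Hecke word for $w$, $i_1\ge\dots\ge i_n\ge1$, and $a_j<a_{j+1}$ whenever $i_j=i_{j+1}$.

Tableaux have partition shape and are drawn in English notation. A cell is \emph{removable} if no cell lies to its right or below it. A \emph{decreasing tableau} has positive integer entries and strictly decreasing rows and columns. Its word $\row(P)$ lists the rows from bottom to top, each from left to right. We write $P\in\Dec_w$ if $P$ is decreasing and the reverse of $\row(P)$ is a Hecke word for $w$. A \emph{set-valued tableau} $Q\in\SVT$ has a finite nonempty subset of $\Z_{>0}$ in each cell, such that any choice of one element per cell increases weakly along rows and strictly down columns.

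Let $\wt$ record the multiplicity of each integer. The stable Grothendieck functions \cite{FK,Bu} are
\[
G_w=\sum_{(\ba,\bi)\in\CP_w}(-1)^{|\wt(\bi)|-\ell(w)}x^{\wt(\bi)},\qquad
G_\la=\sum_{\substack{Q\in\SVT\\ \shape(Q)=\la}}(-1)^{|\wt(Q)|-|\la|}x^{\wt(Q)}.
\]

\subsection{The insertion theorem}\label{SS:statement}
By a \emph{triple} $(P',s,\alpha)$ we mean a decreasing tableau $P'$, a removable cell $s$ of $P'$, and $\alpha\in\{0,1\}$. The input of $\Phi$ is a pair $(P,m)$ with $P$ a decreasing tableau and $m\in\Z_{>0}$. Write $\Phi(P,m)=(P',s,\alpha)$. The main result of \cite{HSY} consists of the following assertions.
\begin{itemize}
\item \textbf{Bijectivity} (Theorem~\ref{T:inverse}). $\Phi$ and $\Psi$ are well-defined, mutually inverse maps between pairs and triples. The shape of $P$ is that of $P'$, with $s$ deleted if $\alpha=1$.
\item \textbf{Hecke equivalence} (Theorem~\ref{T:Hecke}). We have $\row(P)\,m\Hequiv\row(P')$. If $\row(P)\,m$ is reduced, then $\Phi$ acts as EG row insertion.
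\item \textbf{Pieri property} (Theorem~\ref{T:Pieri}). The insertion of $m'$ into $P'$ ends in a column strictly to the right of $s$ if and only if $m'<m$.
\end{itemize}
They give a weight-preserving bijection from $\CP_w$ to the set $\Dec_w\times_\Y\SVT$ of pairs $(P,Q)\in\Dec_w\times\SVT$ of equal shape (Corollary~\ref{C:RSK}), and hence the expansion
\[
G_w=\sum_{P\in\Dec_w}(-1)^{|\shape(P)|-\ell(w)}G_{\shape(P)}
\]
of \cite{BKSTY}.

\subsection{The simplification}
The proof in \cite{HSY} runs through the cases of the algorithms separately for the well-definedness of each map (Theorem~3.2 and Lemma~5.2 there), for each of the two compositions (Lemmas~5.4 and~5.5), and for each direction of the Pieri property (Lemmas~3.4 and~5.6).

We look instead at the intermediate tableau in which $m$ has just overwritten an entry $a$ of the first row. Let $d$ be the larger of the entries to the right of and below $m$. The values that could have been overwritten are those with $d<a\le m$. The values that can be sent to the second row, so that the outcome is a decreasing tableau whose bumping path leads back to $m$, are those with $d\le z<m$. So any bijections $(d,m]\to[d,m)$ make the insertion well-defined and bijective, and one does not need a reverse algorithm to see this.

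The algorithm of \cite{HSY} uses the bijection that shifts a set $S$ down by one place and fixes everything else. For $e\in S$ this shift satisfies $e<a\iff e\le z$, which is the inductive step of the Pieri property. The original cases are needed only to recognize our map as $\Phi$ and its inverse as $\Psi$.

\subsection{Related work}
The algorithms, the notion of an ejectable value, and the statements in \S\ref{SS:statement} are due to Huang, Shimozono and Yu. So are the three short lemmas of \S\ref{S:reverse}, which we reprove; see Lemmas~2.3 and~2.7 and the proof of Lemma~5.1 in \cite{HSY}. We also borrow their interpretation of the flag of $\Psi$, their length argument for the reduced case, and their idea of using the ejectability of path entries in the Pieri property. Orelowitz and Yu \cite{OY} applied the insertion, in its original form, to Lascoux expansions.

The principle that an insertion algorithm can be assembled from freely chosen local bijections is classical. It underlies the bumping schemes of Garsia and McLarnan \cite{GM} and Fomin's correspondences for dual graded graphs \cite{Fo}. Their local bijections act on neighboring shapes, whereas ours act on intervals of values.

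\section{The reverse row insertion}\label{S:reverse}

\subsection{Ejectable values}
Write $[R;T]$ for the filling obtained by placing a row $R$ on top of a tableau $T$. We regard $R$ both as a set and as a decreasing word, and we identify the cells of $T$ with the corresponding cells of $[R;T]$.

\begin{definition}
The set $E(P)$ of \emph{ejectable} values of a decreasing tableau $P$ is given by $E(\varnothing)=\varnothing$ and
\[
E([R;T])=\{x\in R \mid x-1\notin R\ \text{ or }\ x-1\in E(T)\}.
\]
We also put
\[
S([R;T])=\{0\}\cup R\cup E(T).
\]
\end{definition}

\begin{lemma}\label{L:neighbor}
Let $M=[R;T]$ be decreasing and $m\in R$. Let $b$ and $u$ be the entries immediately to the right of and below this $m$, a missing entry counting as $0$. Then $d=\max(b,u)$ belongs to $S(M)$.
\end{lemma}
\begin{proof}
Clearly $b\in S(M)$. If $u>b$, then any entry to the right of $u$ is less than $b\le u-1$, so $u\in E(T)$.
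\end{proof}

\subsection{Hecke equivalence}
Let $R=AxB$ be a strictly decreasing word. Then $x$ commutes with every letter of $B$ other than $x-1$, and $x-1$ commutes with every letter of $A$. One idempotent or braid relation therefore gives
\begin{equation}\label{E:row}
Rx\Hequiv\begin{cases}R&\text{if }x-1\notin R,\\ (x-1)R&\text{if }x-1\in R.\end{cases}
\end{equation}

\begin{lemma}\label{L:absorb}
If $x\in E(P)$, then $\row(P)\,x\Hequiv\row(P)$.
\end{lemma}
\begin{proof}
Write $P=[R;T]$ and apply \eqref{E:row} to $\row(P)\,x=\row(T)Rx$. In the second case $x-1\in E(T)$, and $\row(T)$ absorbs $x-1$ by induction.
\end{proof}

\subsection{Bumping paths}
For a removable cell $s$ of a decreasing tableau $P=[R;T]$, define
\[
h(P,s)=\min\{x\in R\mid x>h(T,s)\},
\]
where $h(T,s)=0$ if $s$ lies in the first row of $P$. The minimum exists because columns decrease. The successive values of this recursion form the \emph{bumping path} of $s$, and $h(P,s)$ is its top entry.

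\begin{lemma}\label{L:head}
We have $h(P,s)\in E(P)$.
\end{lemma}
\begin{proof}
Let $h=h(P,s)$. If $h-1\in R$, then minimality forces $h(T,s)=h-1>0$, and this lies in $E(T)$ by induction.
\end{proof}

\subsection{The reverse insertion}
Here is the algorithm $\Psi$ of \cite[\S2.4]{HSY}, written recursively. Its definition is used only in Theorem~\ref{T:inverse}. Given a triple $(P',s,\alpha)$ with $P'=[R;T']$, put $m=h(P',s)$ and $z=h(T',s)$. The algorithm returns a pair $(P,m)$, and it also computes a \emph{flag} in $\{0,1\}$.

If $s$ is in the first row and $\alpha=1$, delete $s$ to get $P$, and stop with flag $1$. If $s$ is in the first row and $\alpha=0$, put $T=T'$ and $\beta=0$. If $s$ is in a lower row, let $T$ and $\beta$ be the tableau and flag computed from $(T',s,\alpha)$. In the last two situations, $P$ is obtained from $[R;T]$ by the first rule that applies.
\begin{itemize}
\item \textbf{(D)} If $m-1\in R$, change nothing. The flag is $\beta$.
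\item \textbf{(DR)} If $\beta=1$ and $z\notin R$, replace $m$ by $z$ in $R$. The flag is $1$.
\item \textbf{(IR)} If some $x\in E(T)$ satisfies $z<x<m$, replace $m$ in $R$ by the least such $x$. The flag is $1$.
\item \textbf{(NR)} Change nothing. The flag is $0$.
\end{itemize}

\section{The insertion}

\subsection{Shifting along a set}
Let $\eps=\frac12$ and $\A=\{0,\eps,1,2,3,\dots\}$. All intervals are taken in $\A$. The extra value $\eps$ will stand for the former content of a newly created cell. For a finite set $S\subset\Z_{\ge0}$ containing $0$, and for positive $a\in\A$, define
\[
\sigma_S(a)=\begin{cases}\max\{x\in S\mid x<a\}&\text{if }a\in S,\\ a&\text{if }a\notin S.\end{cases}
\]
This map sends each positive element of $S$ to its predecessor in $S$ and moves nothing else. Two facts follow at once:
\begin{gather}
\sigma_S\colon(d,m]\to[d,m)\text{ is a bijection}\qquad\text{for all $d<m$ in $S$},\label{E:shift}\\
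e<a\iff e\le\sigma_S(a)\qquad\text{for all }e\in S.\label{E:order}
\end{gather}

\subsection{The single bumping rule}

\begin{definition}\label{D:Phi}
For a decreasing tableau $P$ and $m\in\Z_{>0}$, compute $\Phi(P,m)$ in three steps.
\begin{enumerate}
\item \textbf{Overwrite.} In the first row of $P$, replace the largest entry $a\le m$ by $m$. If there is no such entry, append $m$ to the row and put $a=\eps$. Call the resulting decreasing tableau $M=[R;T]$.
\item \textbf{Shift.} Put $z=\sigma_S(a)$, where $S=S(M)$.
\item \textbf{Recurse.} If $z<1$, return $(M,s,2z)$, where $s$ is the cell of $m$ in $R$. Otherwise compute $\Phi(T,z)=(T',s,\alpha)$ and return $([R;T'],s,\alpha)$.
\end{enumerate}
\end{definition}

Since $m\in S$, we have $z<m$, so the recursion ends. Step (1) adds a cell exactly when $z=\eps$. Thus the shape gains the cell $s$ if $\alpha=1$ and is unchanged if $\alpha=0$. From now on we use the notation of Definition~\ref{D:Phi}, together with the values $b,u,d$ that Lemma~\ref{L:neighbor} attaches to $M$ and $m$.

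\begin{example}
Inserting $7$ gives
\ytableausetup{boxsize=5mm,aligntableaux=center}
\[
\ytableaushort{852,631,3}\ \longrightarrow\ \ytableaushort{872,651,31}
\qquad
\begin{array}{c|cclc}
\text{row}&m&a&S&z\\ \hline
1&7&5&\{0,1,2,3,6,7,8\}&5\\
2&5&3&\{0,1,3,5,6\}&1\\
3&1&\eps&\{0,1,3\}&\eps
\end{array}
\]
with $s=(3,2)$ and $\alpha=1$.
\end{example}

\begin{lemma}
Definition~\ref{D:Phi} gives the insertion of \cite[\S4]{HSY}.
\end{lemma}
\begin{proof}
In our notation, that algorithm performs step (1) and then follows the first applicable rule in this list.
\begin{itemize}
\item \textbf{(T1)} If $m$ was appended, stop at its cell with $\alpha=1$.
\item \textbf{(D)} If $a=m$ and $m-1\in R$, insert $m-1$ into $T$.
\item \textbf{(DR)} If $a<m$ and $a\notin E(T)$, insert $a$ into $T$.
\item \textbf{(IR1)} If $E(T)\cap(b,a)$ is nonempty, insert its maximum into $T$.
\item \textbf{(IR2)} If $b>0$, insert $b$ into $T$.
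\item \textbf{(T2)} Stop at the cell of $m$ with $\alpha=0$.
\end{itemize}
We have $b<a\le m$, and $S\cap[b,m]$ consists of $b$, $m$, and the elements of $E(T)$ between them. Hence (T1) and (DR) cover exactly the case $a\notin S$, and the other four rules select the predecessor of $a$ in $S$.
\end{proof}

\section{Properties of the insertion}

We first prove well-definedness and bijectivity together.

\begin{proposition}\label{P:bijection}
For each $m\in\Z_{>0}$, the map $P\mapsto\Phi(P,m)$ is a bijection from decreasing tableaux to the triples $(P',s,\alpha)$ with $h(P',s)=m$.
\end{proposition}
\begin{proof}
Induct on $m$. Let $M$ range over the decreasing tableaux with $m$ in the first row. We show that the three steps are bijections
\begin{align*}
\{P\}&\xrightarrow{(1)}\{(M,a)\mid a\in(d,m]\}\xrightarrow{(2)}\{(M,z)\mid z\in[d,m)\}\\
&\xrightarrow{(3)}\{(P',s,\alpha)\mid h(P',s)=m\}.
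\end{align*}
Step (1) is undone by lowering $m$ to $a$, or by deleting its cell if $a=\eps$. The result is a decreasing tableau exactly when $d<a$. Step (2) is a bijection by Lemma~\ref{L:neighbor} and \eqref{E:shift}.

In step (3), the values $z=0$ and $z=\eps$ are allowed exactly when $d=0$, that is, when the cell of $m$ is removable. So the pairs with $z<1$ correspond to the triples with $s$ in the first row.

Sort the remaining pairs $([R;T],z)$ and triples $([R;T'],s,\alpha)$ according to $R$ and $z$, where $z=h(T',s)$ for a triple. On both sides $m$ is the least element of $R$ exceeding $z$. Fix such $R$ and $z$, and let $j$ be the column of $m$. By induction, $T\mapsto\Phi(T,z)=(T',s,\alpha)$ is a bijection from all decreasing tableaux to the triples with $h(T',s)=z$. Since $b\le z$ holds already, it remains to show that
\begin{equation}\label{E:fit}
[R;T']\text{ is a decreasing tableau}\iff [R;T]\text{ is one and }u\le z.
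\end{equation}
Let $R_1,R_2,\dots$ and $u_1,u_2,\dots$ be the entries of $R$ and of the first row of $T$, both padded with zeros, so that $u=u_j$. Let $k$ be the least index with $u_k\le z$. The first row of $T'$ arises from that of $T$ by raising $u_k$ to $z$. Hence $[R;T']$ is a decreasing tableau if and only if $[R;T]$ is one and $R_k>z$. Finally,
\[
R_k>z\iff k\le j\iff u_j\le z
\]
by the definitions of $j$ and $k$. This proves \eqref{E:fit}.
\end{proof}

\begin{theorem}\label{T:inverse}
$\Phi$ is a bijection from pairs to triples. The algorithm $\Psi$ is well-defined and computes its inverse.
\end{theorem}
\begin{proof}
The first assertion follows from Proposition~\ref{P:bijection}. For the second, we show by induction on $m$ that $\Psi$ sends $\Phi(P,m)$ to $(P,m)$, with flag $0$ if and only if $m\in E(P)$.

This is clear if $z=\eps$. Otherwise, by Proposition~\ref{P:bijection} and induction, $\Psi$ recovers $m$, $z$ and $T$, and $\beta=0$ if and only if $z\in\{0\}\cup E(T)$. If $m-1\in R$, then $a=m$ and $z=m-1$. Rule (D) returns $M=P$, and its flag is correct by the definition of $E(P)$.

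Suppose $m-1\notin R$. The condition in rule (DR) of $\Psi$ says that $z\notin S$. When it fails, (IR) or (NR) leaves the successor of $z$ in $S$ in the cell of $m$. In all cases that cell ends up holding $\sigma_S^{-1}(z)=a$. The flag is $0$ exactly when $a=m$, which here is equivalent to $m\in E(P)$.
\end{proof}

Recall the rule for EG insertion of $m$ into a decreasing row. If all entries exceed $m$, append $m$ and stop. If $m$ and $m-1$ both occur, leave the row alone and pass $m-1$ to the next row. Otherwise $m$ replaces the largest entry less than $m$, and that entry is passed on.

\begin{theorem}\label{T:Hecke}
If $\Phi(P,m)=(P',s,\alpha)$, then $\row(P)\,m\Hequiv\row(P')$. If $\row(P)\,m$ is reduced, then $\alpha=1$ and $P'$ is the result of EG row insertion of $m$ into $P$.
\end{theorem}
\begin{proof}
Read $0$ and $\eps$ as the empty word. By induction on $m$, the first assertion follows from
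\begin{equation}\label{E:step}
\row(P)\,m\Hequiv\row(T)\,z\,R.
\end{equation}
If $m-1\in R$, then $P=M$ and $z=m-1$, so this is \eqref{E:row}. Otherwise write $R=AmB$, so that $\row(P)=\row(T)AaB$, and put
\[
W(x)=\row(T)\,A\,x\,m\,B.
\]
As $m$ commutes with $B$ and $z$ commutes with $A$, the two sides of \eqref{E:step} are equivalent to $W(a)$ and $W(z)$. If $a\notin S$, these words are equal. If $a\in S$, then $a$ and $z$ both lie in $S\cap[b,m]$, and $W(x)\Hequiv\row(M)$ for every $x$ in this set. Indeed, $x=m$ is absorbed by $m$. If $x=b>0$, it passes $m$ and is absorbed by the first letter of $B$. Any other nonzero $x$ lies in $E(T)$, passes $A$, and is absorbed by $\row(T)$ by Lemma~\ref{L:absorb}. This proves \eqref{E:step}.

Now let $\row(P)\,m$ be reduced. We cannot have both $m-1\notin R$ and $a\in S$, since $\row(M)$ would then be a shorter equivalent word. The remaining possibilities are $a=\eps$, or $a=m$ with $z=m-1\in R$, or $1\le z=a<m$. These are the three EG rules. In the last two, the sides of \eqref{E:step} have equal length, so $\row(T)\,z$ is reduced and induction applies.
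\end{proof}

It also follows that $\Psi(P',s,1)$ is reverse EG insertion when $\row(P')$ is reduced, because $\row(P)\,m$ is then an equivalent word of the same length.

\begin{theorem}\label{T:Pieri}
Let $s=(r,c)$ be a removable cell of a decreasing tableau $P$, and let $\Phi(P,m)=(P',(r',c'),\alpha)$. Then
\[
c'\le c\iff h(P,s)\le m.
\]
Consequently, if successive insertions of $m_1$ and $m_2$ end in columns $c_1$ and $c_2$, then $c_1<c_2$ if and only if $m_1>m_2$.
\end{theorem}
\begin{proof}
Induct on $r$. If $r=1$, then $c$ is the length of the first row and $h(P,s)$ is its least entry, so both sides say that $m$ is not appended to this row.

If $r>1$, then $e=h(T,s)\ge1$ lies in $S$ by Lemma~\ref{L:head}. The inequality $h(P,s)\le m$ says that the first row of $P$ meets $(e,m]$. By the choice of $a$ and by \eqref{E:order},
\[
h(P,s)\le m\iff e<a\iff e\le z.
\]
If $z\ge1$, the last condition is equivalent to $c'\le c$ by induction applied to $(T,z)$. If $z<1$, it fails. So does $c'\le c$, because $(1,c')$ is then removable in $P'$, whose first $c$ columns have length at least $2$.

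For the consequence, let $P$ and $s$ be the tableau and cell produced by inserting $m_1$. Then $h(P,s)=m_1$ by Proposition~\ref{P:bijection}.
\end{proof}

By Theorem~\ref{T:inverse}, reading the two insertions backwards gives the Pieri property of $\Psi$. The passage from single letters to compatible pairs is now the usual one. Given $(\ba,\bi)\in\CP_w$, insert $a_n,\dots,a_1$ in this order into the empty tableau to obtain $P$. Form $Q$ by placing each $i_j$ in the cell where the insertion of $a_j$ ends.

\begin{corollary}\label{C:RSK}
The map $(\ba,\bi)\mapsto(P,Q)$ is a bijection $\CP_w\to\Dec_w\times_\Y\SVT$ with $\wt(Q)=\wt(\bi)$. When $\ba$ is reduced it agrees with EG row insertion.
\end{corollary}
\begin{proof}
A \emph{history} is a sequence of moves starting from the empty partition, each of which either adds a cell or selects a removable cell. By Theorem~\ref{T:inverse}, repeated insertion matches words $\ba$ bijectively with pairs consisting of a decreasing tableau $P$ and a history ending at $\shape(P)$. By Theorem~\ref{T:Hecke}, $\ba$ is a Hecke word for $w$ if and only if $P\in\Dec_w$. Give the $t$-th move the label $k_t=i_{n+1-t}$, and let $c_t$ be its column. By Theorem~\ref{T:Pieri}, $(\ba,\bi)$ is compatible if and only if the pairs $(k_t,c_t)$ strictly increase in lexicographic order.

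Histories labeled in this way are in bijection with set-valued tableaux. Indeed, each new label is placed in a cell with nothing to its right or below it. It is at least as large as all earlier labels and larger than those in its column, so the filling remains a set-valued tableau. Conversely, in a set-valued tableau the rightmost occurrence of the largest label lies in a removable cell, and it must come from the last move. Erasing it, along with its cell if that becomes empty, leaves a set-valued tableau. Repeating this recovers a unique labeled history.

The weights agree by construction, and the last assertion follows from Theorem~\ref{T:Hecke}.
\end{proof}

\begin{remark}
For $w\in S_N$, the substitution $x\mapsto N-x$ preserves the Hecke relations, and the proof above uses only that the labels are totally ordered. Conjugate $\Phi$ by this substitution, reverse the order on labels, and insert $a_1,\dots,a_n$. This gives the second bijection of \cite{HSY}, in which $P$ is increasing, $\row(P)$ is a Hecke word for $w$, and $Q$ is a reverse set-valued tableau.
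\end{remark}

\end{document}
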